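\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath, amssymb, enumitem}
\usepackage[a4paper,margin=3cm]{geometry}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\length}{length}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lem}[subsubsection]{Lemma}

\begin{document}

\title[Existence of polynomial stability conditions]
{A short proof of the existence of polynomial stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
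We give a short proof of Bayer's theorem that the standard polynomial central
charges on a normal projective variety are stability functions on perverse
coherent sheaves with the Harder-Narasimhan property.

We show that only two kinds of chains need to terminate: those built from
subobjects of largest limit phase, and those built from quotients of smallest
limit phase. Each such chain is bounded by one truncation with respect to a
neighbouring perversity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article contains a new proof of the main theorem of \cite{Bayer}. That
theorem equips the derived category of a normal projective variety $X$ with a
family of polynomial stability conditions, among them Simpson stability and
the large volume limit. Its hard part is the existence of Harder-Narasimhan
filtrations in a category $\cA^p$ of perverse coherent sheaves.

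We prove the theorem in every dimension and for all values of the parameters.
Apart from the leading term of the Chern character, the only geometric input
is the existence of the perverse t-structures, which is already needed to
state the theorem.

\subsection{Polynomial stability functions}
We use the terminology of \cite[section 2]{Bayer}. A \emph{phase} of a
non-zero polynomial $P \in \C[m]$ is the germ at $+\infty$ of a continuous
real function $\phi$ with $P(m) \in \R_{>0} \cdot e^{i\pi\phi(m)}$ for
$m \gg 0$. Every phase has a finite limit $\phi(+\infty)$. We write
$\phi \prec \psi$ if $\phi(m) < \psi(m)$ for $m \gg 0$. This is a total order,
since $\sin \pi(\phi - \psi)$ has the same sign as a real polynomial.

\begin{Def}[\cite{Bayer}] \label{def:stabfun}
Let $\cA$ be an abelian category. A homomorphism $Z \colon K(\cA) \to \C[m]$
is a polynomial stability function if, for some fixed phase $\phi_0$ and all
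$E \neq 0$ in $\cA$, the polynomial $Z(E)$ is non-zero and has a phase
$\phi(E)$ with $\phi_0 \prec \phi(E) \preceq \phi_0 + 1$.

An object $E \neq 0$ is semistable if $\phi(A) \preceq \phi(E)$ for all its
non-zero subobjects $A$. The function $Z$ has the Harder-Narasimhan property
if every object has a finite filtration
$0 = E_0 \subset E_1 \subset \dots \subset E_r = E$ whose factors
$E_{j+1}/E_j$ are semistable of strictly decreasing phases.
\end{Def}

Additivity of $Z$ gives the \emph{see-saw property}: in a short exact sequence
$A \into E \onto B$ of non-zero objects, either the three phases agree, or
$\phi(E)$ lies strictly between $\phi(A)$ and $\phi(B)$.

\subsection{Earlier proofs}
Harder-Narasimhan filtrations are usually deduced from chain conditions, as in
the work of Rudakov \cite{Rudakov} and in
\cite[Proposition 2.4]{Bridgeland}. This works for $\cA^p = \Coh X$. For other
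perversities, both of Bridgeland's chain conditions can fail.

Bayer's proof \cite[section 7]{Bayer} overcomes this with torsion pairs that
separate objects by the dimension of their support, and with chain conditions
in the associated quotient categories. It transfers statements between
subobjects and quotients by constructing a dual stability function. It ends
with a simultaneous induction on dimension, which proves that maximal
destabilizing quotients exist and that the resulting filtration is finite.
This is the only proof of the general statement that we know of.

Toda independently treated the large volume limit of a Calabi-Yau threefold
\cite[Theorem 2.29(i)]{Toda}. He first splits an object according to the two
possible limit phases. Using duality, he shows that the two resulting
subcategories have finite length with respect to strict morphisms, and he then
refines the splitting. Lo applies this method to other hearts, on elliptic
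threefolds, in \cite[section 6]{Lo}.

More recently, Li constructed Bridgeland stability conditions on all smooth
complex projective varieties \cite{Li}, and Xu identified their limits in one
sector with Gieseker stability \cite{Xu}. We make no use of these results.

\subsection{Results}
Bayer's theorem is stated below as Theorem \ref{mainthm}. The limit phase of a
non-zero object of $\cA^p$ is a number $\theta_d$ that depends only on the
dimension $d$ of its support. Our proof rests on two observations about these
numbers.

First, list the dimensions $0, \dots, \dim X$ by decreasing $\theta_d$, with
ties broken arbitrarily. Lowering $p$ by one on any final segment of the list
gives another perversity function, and thus a decomposition of every object of
$\cA^p$ (Lemma \ref{lem:cut}).

Second, an unstable object can always be destabilized by a subobject of
largest limit phase, and also by a quotient of smallest limit phase. Chains
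formed in this way terminate (Proposition \ref{prop:chains}). For subobjects
of dimension $d$, we put $d$ first among its ties and cut the list just after
it. For quotients, we put $d$ last among its ties and cut just before it.

These restricted chain conditions suffice for the classical argument. So we
need no dual stability function, no quotient or quasi-abelian categories, and
no simultaneous induction.

Several ingredients are borrowed. The positivity argument in section
\ref{sect:charge} is Bayer's. So is the device of decomposing objects of
$\cA^p$ with a second perversity \cite[section 7.1]{Bayer}, which rests on
\cite[Lemma 1.1.2]{Polishchuk}. Sorting by limit phase is the starting point
of \cite{Toda}, and the three steps of section \ref{sect:steps} are adapted
from the proof of \cite[Proposition 2.4]{Bridgeland}. We prove all of these in
the form needed here. What we add is the choice of the perversities, including
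the treatment of ties, and the restricted chain conditions.

\subsection{Notation}
Throughout, $X$ is a normal projective variety of dimension $n$, and $D^b(X)$
is its bounded derived category of coherent sheaves, with Grothendieck group
$K(X)$. Points $x \in X$ need not be closed; $\dim x$ is the dimension of the
closure of $x$, and $\fm_x$ is the maximal ideal of $\cO_{X,x}$. For
$E \in D^b(X)$, we write $H^i(E)$ for the cohomology sheaves, $E_x$ for the
stalk, and $\dim E$ for the dimension of the support of $\bigoplus_i H^i(E)$.
The zero object has dimension $-\infty$. We set
$\HH = \{ r e^{i\pi\theta} \mid r > 0,\ 0 < \theta \le 1 \}$.

\section{The standard family of stability functions}

\subsection{Perverse coherent sheaves}

\begin{Def}
A perversity function is a map $p \colon \{0, \dots, n\} \to \Z$ such that
$p(d) - p(d+1) \in \{0, 1\}$ for $0 \le d < n$.
\end{Def}

For such $p$, the function $x \mapsto p(\dim x)$ is monotone and comonotone in
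the terminology of \cite{AB}. The following theorem goes back to Deligne; see
also \cite{Kashiwara}. In it, $H^i_{\fm_x}$ denotes local cohomology.

\begin{Thm}[{\cite[Theorem 3.10]{AB}}] \label{thm:tstructure}
For every perversity function $p$, the subcategories
\begin{align*}
D^{p, \le 0} &= \{ E \mid H^i(E_x) = 0
   \text{ for all $x \in X$ and $i > p(\dim x)$} \}, \\
D^{p, \ge 0} &= \{ E \mid H^i_{\fm_x}(E_x) = 0
   \text{ for all $x \in X$ and $i < p(\dim x)$} \}
\end{align*}
form a t-structure on $D^b(X)$.
\end{Thm}

Its heart is the category $\cA^p$ of perverse coherent sheaves. As $p$ is
non-increasing, $E \in D^{p, \le 0}$ means that $i \le p(\dim H^i(E))$
whenever $H^i(E) \neq 0$. This is the condition in
\cite[Theorem 3.1.2]{Bayer}, so our t-structure is the one used there.

\begin{Lem} \label{lem:generic}
Let $E \in \cA^p$ be non-zero, of dimension $d$.
\begin{enumerate}[label={(\alph*)}]
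\item The sheaf $H^{p(d)}(E)$ has dimension $d$, and $\dim H^i(E) < d$ for
$i \neq p(d)$.
\item Let $q$ be another perversity function. If $E \in D^{q, \le 0}$, then
$p(d) \le q(d)$. If $E \in D^{q, \ge 1}$, then $p(d) > q(d)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $x$ be a point of dimension $d$ in the support of $E$. The cohomology
modules of $E_x$ have finite length, so $H^i_{\fm_x}(E_x) = H^i(E_x)$ for all
$i$. Since $E \in \cA^p$, this module is non-zero exactly for $i = p(d)$. Both
claims follow.
\end{proof}

\subsection{The central charge} \label{sect:charge}

\begin{Def}[\cite{Bayer}]
A vector $\rho = (\rho_0, \dots, \rho_n) \in (\C^*)^{n+1}$ is a stability
vector if $\operatorname{Im}(\rho_d/\rho_{d+1}) > 0$ for $0 \le d < n$. A
perversity function $p$ is associated to $\rho$ if
$(-1)^{p(d)}\rho_d \in \HH$ for all $d$.
\end{Def}

As in \cite{Bayer}, ampleness of $\omega \in A^1(X)_\R$ means that
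$\omega^d \cdot \alpha > 0$ for every $d$ and every non-zero effective
$d$-cycle $\alpha$. Of the Chern character we use only that it is additive,
and that for a sheaf $\cF$ of dimension $d$ it equals the fundamental
$d$-cycle of $\cF$ plus terms of smaller dimension.\footnote{On a singular
variety, $\ch$ may be any homomorphism $K(X) \to A_*(X)_{\mathbb{Q}}$ with
this property, for example the Riemann-Roch transformation of
\cite[Theorem 18.3]{Fulton}.}

\begin{Thm}[{\cite[Theorem 3.2.2]{Bayer}}] \label{mainthm}
Let $\omega \in A^1(X)_\R$ be ample, let $\rho$ be a stability vector with
associated perversity function $p$, and let $U \in A^*(X)_\C$ have degree zero
part $1$. Then
\[
Z(E)(m) = \int_X \sum_{d=0}^n \rho_d\, \omega^d m^d \cdot \ch(E) \cdot U
\]
defines a polynomial stability function on $\cA^p$, and it has the
Harder-Narasimhan property.
\end{Thm}

We prove the first assertion now, and the second in section \ref{sect:HN}.
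Define $\theta_d \in (0,1]$ by
\[ (-1)^{p(d)} \rho_d \in \R_{>0} \cdot e^{i\pi\theta_d}. \]

If $\cF$ is a non-zero sheaf of dimension $d$, then $\ch(\cF) \cdot U$ is a
non-zero effective $d$-cycle plus terms of smaller dimension. By ampleness,
\begin{equation} \label{eq:leading}
\text{the leading term of $Z(\cF)$ lies in $\R_{>0} \cdot \rho_d\, m^d$.}
\end{equation}
Now let $E \in \cA^p$ be non-zero, of dimension $d$. By Lemma
\ref{lem:generic}(a), the leading term of $Z(E) = \sum_j (-1)^j Z(H^j(E))$
lies in $\R_{>0} \cdot e^{i\pi\theta_d} m^d$. Hence $Z(E)$ has a phase
$\phi(E)$ with limit
\[ \theta(E) := \phi(E)(+\infty) = \theta_{\dim E}. \]
Thus Definition \ref{def:stabfun} is satisfied by any constant $\phi_0$ with
$0 < \phi_0 < \min_d \theta_d$. We call $\theta(E)$ the \emph{limit phase} of
$E$. Note that $\theta(A) < \theta(B)$ implies $\phi(A) \prec \phi(B)$.

\subsection{Multiplicities} \label{sect:mult}
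Let $A \into E \onto B$ be exact in $\cA^p$. The leading terms of $Z(A)$ and
$Z(B)$ cannot cancel, so $\dim E = \max(\dim A, \dim B)$. The objects of
dimension at most $d$ are therefore closed under subobjects, quotients and
extensions. For such an object $E$, put
\[
\ell_d(E) = \sum_{\dim x = d} \length_{\cO_{X,x}} H^{p(d)}(E_x).
\]
By Lemma \ref{lem:generic}(a), the stalks in this sum have no cohomology
outside degree $p(d)$. Hence $\ell_d$ is additive on short exact sequences of
such objects, and $\ell_d(E)$ is a non-negative integer which vanishes exactly
when $\dim E < d$.

\section{Existence of Harder-Narasimhan filtrations} \label{sect:HN}

From now on, subobjects, quotients and images are taken in $\cA^p$.

\subsection{Changing the perversity}
The number $\operatorname{Im}(\rho_d/\rho_{d+1}) > 0$ is a positive multiple
of $(-1)^{p(d) - p(d+1)} \sin \pi(\theta_d - \theta_{d+1})$, and
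$|\theta_d - \theta_{d+1}| < 1$. Therefore
\begin{equation} \label{eq:zigzag}
\begin{aligned}
\theta_d &> \theta_{d+1} && \text{if } p(d) - p(d+1) = 0, \\
\theta_d &< \theta_{d+1} && \text{if } p(d) - p(d+1) = 1.
\end{aligned}
\end{equation}

\begin{Lem} \label{lem:cut}
Let $I \subset \{0, \dots, n\}$ be a subset such that $\theta_d \ge \theta_e$
for all $d \in I$ and $e \notin I$. Then every $E \in \cA^p$ fits into a short
exact sequence $T \into E \onto F$ in which every non-zero quotient of $T$ has
dimension in $I$, and every non-zero subobject of $F$ has dimension outside
$I$.
\end{Lem}

\begin{proof}
Put $q(d) = p(d)$ for $d \in I$, and $q(d) = p(d) - 1$ for $d \notin I$. We
check that $q$ is a perversity function. If both or neither of $d$ and $d+1$
lie in $I$, then $q(d) - q(d+1) = p(d) - p(d+1)$. If only $d$ lies in $I$,
then \eqref{eq:zigzag} forces $p(d) - p(d+1) = 0$, so $q(d) - q(d+1) = 1$. If
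only $d+1$ lies in $I$, it forces $p(d) - p(d+1) = 1$, so
$q(d) - q(d+1) = 0$.

Theorem \ref{thm:tstructure} thus gives an exact triangle $T \to E \to F$ with
$T \in D^{q, \le 0}$ and $F \in D^{q, \ge 1}$. From $p - 1 \le q \le p$ we get
\[
D^{p, \le -1} \subset D^{q, \le 0} \subset D^{p, \le 0}
\quad \text{and} \quad
D^{p, \ge 1} \subset D^{q, \ge 1} \subset D^{p, \ge 0}.
\]
In particular $T \in D^{p, \le 0}$ and $F \in D^{p, \ge 0}$. The triangles
$F[-1] \to T \to E$ and $E \to F \to T[1]$ then show that $T$ and $F$ lie in
$\cA^p$.

If $B = T/K$ is a non-zero quotient of $T$, the triangle $T \to B \to K[1]$
shows that $B \in D^{q, \le 0}$. If $A$ is a non-zero subobject of $F$, the
triangle $(F/A)[-1] \to A \to F$ shows that $A \in D^{q, \ge 1}$. By Lemma
\ref{lem:generic}(b), we have $\dim B \in I$ and $\dim A \notin I$.
\end{proof}

For example, at the large volume limit of a threefold one has
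$(\theta_0, \dots, \theta_3) = (1, \frac12, 1, \frac12)$, and $I = \{0, 2\}$
gives the torsion pair of \cite{Toda}. The lemma also allows sets such as
$\{0\}$ and $\{2\}$, which separate dimensions of equal limit phase. The next
proof depends on this freedom.

\subsection{Two chain conditions}

\begin{Def}
A non-zero subobject of $E$ is leading if its limit phase is maximal among the
non-zero subobjects of $E$. A non-zero quotient of $E$ is trailing if its
limit phase is minimal among the non-zero quotients of $E$.
\end{Def}

Every $E \neq 0$ has both, as there are only finitely many limit phases.

\begin{Prop} \label{prop:chains}
In $\cA^p$ there is no infinite chain of either of the following forms:
\begin{enumerate}[label={(\alph*)}]
\item $E_0 \onto E_1 \onto E_2 \onto \cdots$, where each
$A_j = \ker(E_j \onto E_{j+1})$ is a leading subobject of $E_j$;
\item $E_0 \supset E_1 \supset E_2 \supset \cdots$, where each
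$B_j = E_j/E_{j+1}$ is a trailing quotient of $E_j$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) Given such a chain, let $d$ be the largest number occurring infinitely
often among the $\dim A_j$. After dropping finitely many terms, we have
$\dim A_j \le d$ for all $j$, and $\dim A_0 = d$. The kernel $K_j$ of
$E_0 \onto E_j$ is an iterated extension of $A_0, \dots, A_{j-1}$. By section
\ref{sect:mult}, $\dim K_j \le d$ and $\ell_d(K_j) \to \infty$.

Let $T \into E_0 \onto F$ be given by Lemma \ref{lem:cut} for
\[ I = \{ e \mid \theta_e > \theta_d \} \cup \{d\}. \]
If $T \neq 0$, then $\dim T \in I$, while $\theta(T) \le \theta_d$ because
$A_0$ is leading; hence $\dim T = d$. So $\ell_d(T)$ is defined. The image of
$K_j$ in $F$ cannot have dimension $d$, since $d \in I$, so it has dimension
less than $d$. Thus
\[ \ell_d(K_j) = \ell_d(K_j \cap T) \le \ell_d(T) \]
for all $j$, a contradiction.

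(b) In the same way, we may assume that $\dim B_0 = d$, and that the quotients
$Q_j = E_0/E_j$ satisfy $\dim Q_j \le d$ and $\ell_d(Q_j) \to \infty$. Let
$T \into E_0 \onto F$ be given by Lemma \ref{lem:cut} for
\[ I = \{ e \mid \theta_e \ge \theta_d \} \setminus \{d\}. \]
If $F \neq 0$, then $\dim F \notin I$, while $\theta(F) \ge \theta_d$ because
$B_0$ is trailing; hence $\dim F = d$. The image $T_j$ of $T$ in $Q_j$ has
dimension less than $d$, since $d \notin I$. As $Q_j/T_j$ is a quotient of
$F$, we get
\[ \ell_d(Q_j) = \ell_d(Q_j/T_j) \le \ell_d(F) \]
for all $j$, again a contradiction.
\end{proof}

\subsection{Construction of the filtration} \label{sect:steps}

\begin{Lem} \label{lem:formal}
Let $E \in \cA^p$ be non-zero.
\begin{enumerate}[label={(\alph*)}]
\item If $E$ is not semistable, then it has a leading subobject $A$ with
$\phi(A) \succ \phi(E)$, and a trailing quotient $B$ with
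$\phi(B) \prec \phi(E)$.
\item Let $E' \into E \onto E''$ be exact, and let $\psi$ be a phase. If all
non-zero subobjects of $E'$ and of $E''$ have phase $\preceq \psi$, then so do
all non-zero subobjects of $E$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Choose $A' \subset E$ with $\phi(A') \succ \phi(E) \succ \phi(E/A')$. If
$A'$ is leading, take $A = A'$. Otherwise, any leading subobject $A$ has
$\theta(A) > \theta(A')$, and so $\phi(A) \succ \phi(A')$. The same argument,
starting from $E/A'$, produces $B$.

(b) A subobject of $E$ is an extension of a subobject of $E''$ by a subobject
of $E'$, so this follows from the see-saw property.
\end{proof}

We now prove the following statements for every non-zero $E \in \cA^p$:
\begin{description}
\item[Step 1] $E$ has a semistable quotient $B$ with
$\phi(B) \preceq \phi(E)$.
\item[Step 2] Among the non-zero subobjects of $E$, there is one of maximal
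phase.
\item[Step 3] $E$ has a Harder-Narasimhan filtration.
\end{description}

\subsubsection*{Step 1}
If $E$ is not semistable, take a leading subobject $A$ as in Lemma
\ref{lem:formal}(a). Then $E/A$ is non-zero and has smaller phase than $E$.
Replace $E$ by $E/A$ and repeat. By Proposition \ref{prop:chains}(a), we reach
a semistable object after finitely many steps.

\subsubsection*{Step 2}
Suppose that $E$ is a counterexample. Then $E$ is not semistable, so it has a
trailing quotient $B'$ with $\phi(B') \prec \phi(E)$. By step 1, $B'$ has a
semistable quotient $B$ with $\phi(B) \preceq \phi(B')$. Since
$\theta(B) \le \theta(B')$, this is again a trailing quotient of $E$. The
kernel $E'$ of $E \onto B$ is non-zero, and $\phi(E') \succ \phi(B)$.

If $E'$ had a subobject $A$ of maximal phase, then
$\phi(A) \succeq \phi(E') \succ \phi(B)$. As $B$ is semistable, Lemma
\ref{lem:formal}(b) would show that $A$ also has maximal phase in $E$. So $E'$
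is another counterexample. Repeating the construction gives an infinite chain,
which contradicts Proposition \ref{prop:chains}(b).

\subsubsection*{Step 3}
Set $E_0 = 0$. As long as $E_j \neq E$, use step 2 to choose
$E_j \subset E_{j+1} \subset E$ such that $A_j = E_{j+1}/E_j$ is a subobject
of maximal phase in $E/E_j$. Then $A_j$ is semistable, and it is a leading
subobject of $E/E_j$. By Proposition \ref{prop:chains}(a), applied to the
objects $E/E_j$, we have $E_r = E$ for some $r$.

For $j + 2 \le r$, maximality gives $\phi(E_{j+2}/E_j) \preceq \phi(A_j)$, and
hence $\phi(A_{j+1}) \preceq \phi(A_j)$ by the see-saw property. Finally,
merge consecutive factors of equal phase. The merged factors keep that phase,
and they are semistable by Lemma \ref{lem:formal}(b). The phases now decrease
strictly, and Theorem \ref{mainthm} is proved. \qed

\subsection{Other central charges}
The formula for $Z$ entered only through \eqref{eq:leading}, and normality was
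never used. The conclusion of Theorem \ref{mainthm} therefore holds on any
projective variety, for every homomorphism $Z \colon K(X) \to \C[m]$ that
satisfies \eqref{eq:leading} for all non-zero sheaves.

\begin{thebibliography}{Rud97}

\bibitem[AB10]{AB}
D.~Arinkin and R.~Bezrukavnikov,
\emph{Perverse coherent sheaves},
Mosc. Math. J. \textbf{10} (2010), 3--29; arXiv:0902.0349.

\bibitem[Bay09]{Bayer}
A.~Bayer,
\emph{Polynomial Bridgeland stability conditions and the large volume limit},
Geom. Topol. \textbf{13} (2009), 2389--2425; arXiv:0712.1083.

\bibitem[Bri07]{Bridgeland}
T.~Bridgeland,
\emph{Stability conditions on triangulated categories},
Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem[Ful98]{Fulton}
W.~Fulton,
\emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Kas04]{Kashiwara}
M.~Kashiwara,
\emph{t-structures on the derived categories of holonomic
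$\mathcal{D}$-modules and coherent $\mathcal{O}$-modules},
Mosc. Math. J. \textbf{4} (2004), 847--868.

\bibitem[Li26]{Li}
C.~Li,
\emph{A remark on stability conditions on smooth projective varieties},
arXiv:2601.22994.

\bibitem[Lo17]{Lo}
J.~Lo,
\emph{Fourier-Mukai transforms of slope stable torsion-free sheaves on a
product elliptic threefold}, arXiv:1710.02963.

\bibitem[Pol07]{Polishchuk}
A.~Polishchuk,
\emph{Constant families of t-structures on derived categories of coherent
sheaves}, Mosc. Math. J. \textbf{7} (2007), 109--134.

\bibitem[Rud97]{Rudakov}
A.~Rudakov,
\emph{Stability for an abelian category},
J. Algebra \textbf{197} (1997), 231--245.

\bibitem[Tod09]{Toda}
Y.~Toda,
\emph{Limit stable objects on Calabi-Yau 3-folds},
Duke Math. J. \textbf{149} (2009), 157--208; arXiv:0803.2356.

\bibitem[Xu26]{Xu}
C.~Xu,
\emph{Bridgeland stability and Gieseker stability I: Limit stability},
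arXiv:2610.37032.

\end{thebibliography}

\end{document}
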